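\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{parskip, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\CW{{\mathcal W}}
\newcommand\R{{\varrho}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBF{{\mathbb F}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBR{{\mathbb R}}
\newcommand\Poin{{\operatorname{Poin}}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\subjclass[2020]{Primary 52C35; Secondary 05B35, 14N20, 51E21}

\begin{document}

\title[Numerical Addition-Deletion Theorems for nice Arrangements]
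{Numerical Addition-Deletion Theorems for nice Arrangements
and a nice Arrangement which is not formal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Orlik-Solomon algebra, nice arrangement, addition-deletion,
formal arrangement, free arrangement, Motzkin-Rabin theorem, Baer subplane}

\begin{abstract}
The addition-deletion theorem of Hoge and R\"ohrle derives the niceness of
one partition in a triple of arrangements from that of the other two.
We show that, over any field, the hypothesis that the restricted partition
is nice can be replaced by a single equation for the top Betti number of
the restriction. For addition, all the lower Betti numbers together do not
suffice.

For deletion, M\"oller, M\"ucksch and R\"ohrle asserted that the first Betti
number suffices, as a consequence of their theorem that nice arrangements
are formal. We disprove both statements in every positive characteristic.
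Over ordered fields we prove both, and more generally we determine all
subarrangements on which a nice partition stays nice. For free arrangements
the first Betti number suffices for deletion over every field.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CA$ be a central hyperplane arrangement over a field $\BBK$. Write
$A(\CA)$ for its Orlik-Solomon algebra, with generators $a_H$ for
$H \in \CA$, and $b_k(\CA) = \dim A(\CA)_k$ for its Betti numbers.
A partition $\pi = (\pi_1, \ldots, \pi_s)$ of $\CA$ determines subspaces
$[\pi_i] = \BBK + \sum_{H \in \pi_i} \BBK a_H$ and a multiplication map
\begin{equation}
\label{eq:kappa}
\kappa : [\pi_1] \otimes \cdots \otimes [\pi_s] \to A(\CA).
\end{equation}
Terao \cite{Ter92} characterized the partitions for which $\kappa$ is
bijective. They are called \emph{nice}, see Definition \ref{def:nice}, and
they include the partitions given by maximal modular chains in supersolvable
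arrangements.

Fix $H_0 \in \pi_1$ and put $\CA' = \CA \setminus \{H_0\}$ and
$\CA'' = \CA^{H_0}$. Let $\pi'$ be the partition of $\CA'$ induced by $\pi$,
define
\[
\R : \CA \setminus \pi_1 \to \CA'', \qquad H \mapsto H \cap H_0,
\]
and set $\pi'' = (\R(\pi_2), \ldots, \R(\pi_s))$. We keep this notation
throughout. Our point of departure is the following theorem of Hoge and
R\"ohrle \cite[Thm.~3.5]{HR16}; the implication towards (iii) goes back to
Jambu and Paris \cite[Prop.~2.1]{JP95}.

\begin{theorem}[Hoge-R\"ohrle]
\label{thm:HR}
If two of the following assertions hold, then all three do:
\begin{itemize}
\item[(i)] $\pi$ is nice;
\item[(ii)] $\pi'$ is nice;
\item[(iii)] $\R$ is bijective and $\pi''$ is nice.
\end{itemize}
\end{theorem}

To pass between $\CA$ and $\CA'$ by means of Theorem \ref{thm:HR}, one has
to verify (iii), which imposes a condition at every flat of $\CA''$.
For free arrangements, Abe \cite{Abe16, Abe19} has replaced hypotheses in
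Terao's addition-deletion theorem by conditions on Betti numbers. Our first
theorem does this for nice arrangements, using just one number.
Here $e_k$ is the $k$-th elementary symmetric polynomial.

\begin{theorem}
\label{thm:main}
Suppose that at least one of $\pi$ and $\pi'$ is nice and that $\R$ is
surjective. Then
\begin{equation}
\label{eq:ineq}
b_k(\CA'') \le e_k(|\pi_2|, \ldots, |\pi_s|) \qquad \text{for } 0 \le k \le s-1,
\end{equation}
and equality for some $k$ forces equality for all smaller $k$.
Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $b_{s-1}(\CA'') = |\pi_2| \cdots |\pi_s|$;
\item[(ii)] both $\pi$ and $\pi'$ are nice;
\item[(iii)] $\R$ is bijective and $\pi''$ is nice.
\end{itemize}
\end{theorem}

If $\pi$ is nice, then $\R$ is automatically surjective. In that case
Theorem \ref{thm:main} extends to the deletion of any set of hyperplanes and
to the restriction to any flat, see Theorem \ref{thm:minors}.

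One may ask whether a lower Betti number would do. Equality in
\eqref{eq:ineq} for $k = 1$ says that $\R$ is bijective. M\"oller, M\"ucksch
and R\"ohrle state in \cite[Prop.~3.4]{MMR24} that for a nice partition
$\pi$ this already makes $\pi'$ and $\pi''$ nice, over any field. They
deduce this from \cite[Thm.~1.1]{MMR24}, according to which every nice
arrangement is formal. The second part of our next theorem shows that both
statements are false in this generality. We locate the gap in
Remark \ref{rem:gap}.

\begin{theorem}
\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(i)] Let $\BBK \ne \BBF_2$ and $s \ge 3$. There are $\CA$, $\pi$ and
$H_0$ such that $\pi'$ is nice, $\R$ is bijective and \eqref{eq:ineq} is an
equality for all $k \le s-2$, while neither $\pi$ nor $\pi''$ is nice.
\item[(ii)] Let $q$ be a prime power and let $\BBK$ be an extension of
$\BBF_{q^2}$ of degree at least $3$. There are an arrangement $\CA$ of
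$2q^2+2q+3$ hyperplanes in $\BBK^3$, a nice partition $\pi$ and
$H_0 \in \pi_1$ such that $\R$ is bijective, while neither $\pi'$ nor
$\pi''$ is nice. The arrangement $\CA$ is not formal.
\end{itemize}
\end{theorem}

Over an ordered field, such as $\BBQ$ or $\BBR$, the situation is better.
Call $X \in L(\CA)$ a \emph{monochromatic flat} of $\pi$ if it has rank $2$
and all hyperplanes containing it lie in one block. For $\CB \subseteq \CA$,
let $\pi_\CB$ be the partition of $\CB$ induced by $\pi$.

\begin{theorem}
\label{thm:ordered}
Suppose that $\BBK$ is an ordered field.
\begin{itemize}
\item[(i)] A partition $\pi$ of $\CA$ is nice if and only if it has no
monochromatic flat and $b_s(\CA) = |\pi_1| \cdots |\pi_s|$.
\item[(ii)] \emph{(Deletion)} Let $\pi$ be nice and $\CB \subseteq \CA$.
Then $\pi_\CB$ is nice if and only if it has no monochromatic flat.
In particular, $\pi'$ is nice if and only if $|\CA''| = |\CA| - |\pi_1|$.
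\item[(iii)] \emph{(Division)} Let $\R$ be bijective and $\pi''$ nice. Then
$\pi$ and $\pi'$ are nice if and only if $\pi$ has no monochromatic flat and
the Poincar\'e polynomial of $\CA''$ divides that of $\CA$.
\item[(iv)] Every nice arrangement over $\BBK$ is formal.
\end{itemize}
\end{theorem}

The order enters only through Shannon's many-coloured version of the
Motzkin-Rabin theorem, Lemma \ref{lem:shannon}.
We note that \cite[Prop.~3.4]{MMR24} is used in the recent proof by Liang,
Wang and Zhou \cite{LWZ26} that nice partitions of signed-graphic
arrangements are inductive factorizations. Since signed-graphic matroids are
representable over $\BBQ$, Theorems \ref{thm:ordered}(ii) and \ref{thm:HR}
supply the case of the proposition which is needed there.

Hoge and R\"ohrle also proved that, for bijective $\R$, any two of the
statements (i)--(iii) below imply the third, \cite[Thm.~1.7]{HR16}.
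We show that the first of them suffices by itself, and we give conditions
under which either of the others does.

\begin{theorem}
\label{thm:free}
Suppose that $\R$ is bijective, and consider the statements
\begin{itemize}
\item[(i)] $\CA$ is free and $\pi$ is nice;
\item[(ii)] $\CA'$ is free and $\pi'$ is nice;
\item[(iii)] $\CA''$ is free and $\pi''$ is nice.
\end{itemize}
All three are true in each of the following cases:
\begin{itemize}
\item[(a)] \textup{(i)} holds;
\item[(b)] \textup{(ii)} holds and $|\pi_1| > |\pi_i|$ for all $i \ge 2$;
\item[(c)] \textup{(iii)} holds, $\BBK$ is ordered, and $\pi$ induces a nice
partition on every localization of $\CA$ of rank $2$.
\end{itemize}
\end{theorem}

We have not been able to decide whether Theorem \ref{thm:ordered} holds over
$\BBC$. In Remark \ref{rem:complex} we show that a complex counterexample to
part (ii) or (iv) would solve a problem of Pretorius and Swanepoel.

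Section \ref{sec:prelim} collects notation and the results that we quote.
In Section \ref{ssec:top} we show that the surjectivity and the injectivity
of $\kappa$ can each be tested in a single degree; our positive results rest
on this. Theorems \ref{thm:main}, \ref{thm:ordered} and \ref{thm:free} are
proved in Sections \ref{ssec:adddel}, \ref{ssec:ordered} and \ref{ssec:free},
respectively. The examples in Section \ref{ssec:examples} establish
Theorem \ref{thm:sharp}.

Our general reference for arrangements is \cite{OT92}.

\section{Recollections and Preliminaries}
\label{sec:prelim}

\subsection{Arrangements and their Betti Numbers}

All arrangements are finite sets of linear hyperplanes in $V = \BBK^\ell$.
Each $H \in \CA$ is the kernel of a linear form $\alpha_H$, and hyperplanes
are called \emph{independent} if their forms are. The \emph{flats} of $\CA$
are the intersections of subsets of $\CA$. They form the lattice $L(\CA)$
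under reverse inclusion. The rank $r(X)$ of a flat is its codimension, and
$r(\CA)$ is the largest rank of a flat. We write
\[
\CA_X = \{H \in \CA \mid X \subseteq H\}
\quad \text{and} \quad
\CA^X = \{H \cap X \mid H \in \CA \setminus \CA_X\}
\]
for the localization and the restriction. The flats of $\CA^Y$ are the flats
$X \subseteq Y$ of $\CA$, and such an $X$ has rank $r(X) - r(Y)$ in
$L(\CA^Y)$.

The Poincar\'e polynomial $\Poin(\CA,t) = \sum_k b_k(\CA) t^k$ has degree
$r(\CA)$. We have $b_1(\CA) = |\CA|$ and
$b_2(\CA) = \sum_{r(X) = 2} (|\CA_X| - 1)$, and by \cite[Thm.~2.56]{OT92},
\begin{equation}
\label{eq:delres}
\Poin(\CA,t) = \Poin(\CA',t) + t \, \Poin(\CA'',t).
\end{equation}

\subsection{Orlik-Solomon Algebras}

For a finite ordered set $P$, let $\Lambda(P)$ be the exterior algebra over
$\BBK$ on generators $u_p$, $p \in P$. For $S \subseteq P$, let $u_S$ be the
ordered product of the $u_p$ with $p \in S$. Let $\partial$ be the graded
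derivation of degree $-1$ with $\partial u_p = 1$; it satisfies
$\partial^2 = 0$.

The algebra $A(\CA)$ is the quotient of $\Lambda(\CA)$ by the ideal generated
by the $\partial u_C$, where $C$ runs through the minimal dependent subsets
of $\CA$. Let $a_S$ be the image of $u_S$. We use the following facts from
\cite[\S 3.1]{OT92}. The derivation $\partial$ descends to $A(\CA)$, we have
$a_S = 0$ for dependent $S$, and
\begin{equation}
\label{eq:brieskorn}
A(\CA)_k = \bigoplus_{r(X) = k} A(\CA)_X,
\end{equation}
where $A(\CA)_X$ is spanned by the $a_S$ for which $S$ is independent and has
intersection $X$.

\subsection{Nice Arrangements}

The blocks of a partition are non-empty; in particular, empty intersections
are discarded in forming $\pi_\CB$. We abbreviate $\pi_{\CA_X}$ to $\pi_X$.
A \emph{partial transversal} is a set which meets every block at most once.

\begin{defn}
\label{def:nice}
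A partition $\pi$ of $\CA$ is \emph{independent} if all its partial
transversals are independent. It is \emph{nice} if, in addition, $\pi_X$ has
a block of size one for every flat $X \ne V$. An arrangement is \emph{nice}
if it has a nice partition.
\end{defn}

The next theorem is due to Terao \cite{Ter92}; see also
\cite[\S 3.3]{OT92} and \cite[\S 2.4]{HR16}.

\begin{theorem}
\label{thm:terao}
The map \eqref{eq:kappa} is bijective if and only if $\pi$ is nice. In that
case $s = r(\CA)$ and $\Poin(\CA,t) = \prod_{i=1}^s (1 + |\pi_i| t)$, and for
every flat $X$ the partition $\pi_X$ is nice and has exactly $r(X)$ blocks.
\end{theorem}

In particular, a nice partition has no monochromatic flat. Applied to the
rank $2$ flats inside $H_0$, this shows that $\R$ is surjective when $\pi$ is
nice.

\subsection{Formal and free Arrangements}

Let $F(\CA)$ be the kernel of the map $\BBK^\CA \to V^*$ which sends the
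basis vector indexed by $H$ to $\alpha_H$. Let $F_2(\CA)$ be the span of the
members of $F(\CA)$ with three non-zero coordinates. Then $\CA$ is
\emph{formal} if $F_2(\CA) = F(\CA)$.

Let $D(\CA)$ be the module of polynomial derivations $\theta$ such that
$\alpha_H$ divides $\theta(\alpha_H)$ for all $H \in \CA$. If it is a free
module, then $\CA$ is called \emph{free}, and $\exp \CA$ is the multiset of
polynomial degrees of a homogeneous basis. In that case all localizations of
$\CA$ are free, and
\begin{equation}
\label{eq:factorization}
\Poin(\CA,t) = \prod_{d \in \exp \CA} (1 + dt),
\end{equation}
see \cite[Thms.~4.37, 4.137]{OT92}. The following results are used only in
the proof of Theorem \ref{thm:free}.

\begin{theorem}
\label{thm:quoted}
Let $(\CA, \CA', \CA'')$ be the triple defined by $H_0 = \ker \alpha_0$.
\begin{itemize}
\item[(i)] \textup{(\cite[Thm.~4.51]{OT92})} If $\CA$ and $\CA'$ are free
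with exponents $\{d_1, d_2, \ldots, d_\ell\}$ and
$\{d_1 - 1, d_2, \ldots, d_\ell\}$, then $\CA''$ is free.
\item[(ii)] \textup{(\cite[Prop.~4.41]{OT92})} There is a homogeneous
polynomial $B$ of degree $|\CA'| - |\CA''|$ such that $\theta(\alpha_0)$ lies
in the ideal $(\alpha_0, B)$ for all $\theta \in D(\CA')$.
\item[(iii)] \textup{(\cite[Thm.~11]{Zie89}, with all multiplicities equal to
$1$)} If $\CA$ is free and $|\CA''| = |\CA| - 1$, then $\CA''$ is free and
$\exp \CA = \{1, \exp \CA''\}$.
\item[(iv)] \textup{(\cite{Abe16})} If $\CA''$ is free and
$b_2(\CA) = b_2(\CA'') + |\CA''|(|\CA| - |\CA''|)$, then $\CA$ is free and
$\exp \CA = \{|\CA| - |\CA''|, \exp \CA''\}$.
\item[(v)] \textup{(\cite{Abe19})} If $\CA$ is free and $\Poin(\CA''_X,t)$
divides $\Poin(\CA_X,t)$ for all $X \in L(\CA'')$, then $\CA'$ is free.
\end{itemize}
\end{theorem}

\section{Addition, Deletion and Division for nice Arrangements}

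\subsection{Tensor Factorizations and the top Degree}
\label{ssec:top}

As we do not know in advance that $\R$ is injective, we have to allow a
hyperplane to occur several times, possibly in different blocks.

\begin{defn}
\label{def:family}
A \emph{coloured family} in $\CA$ consists of pairwise disjoint, non-empty
finite sets $\sigma_1, \ldots, \sigma_m$, its \emph{blocks}, and a map
$\varphi$ from their union $P$ to $\CA$. For $X \in L(\CA)$ put
\[
c(X) = |\{ i \mid \varphi(\sigma_i) \cap \CA_X \ne \varnothing \}|.
\]
Let $T \subseteq \Lambda(P)$ be the span of the $u_S$, where $S$ runs through
the partial transversals. Let $\kappa : T \to A(\CA)$ be the restriction of
the algebra homomorphism given by $u_p \mapsto a_{\varphi(p)}$.
\end{defn}

We have $\dim T_k = e_k(|\sigma_1|, \ldots, |\sigma_m|)$. The space $T$ is
stable under $\partial$, and $\kappa$ commutes with $\partial$. A partition
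of $\CA$ is a coloured family with $\varphi$ the identity, and then $\kappa$
is the map \eqref{eq:kappa}.

The proof of our first criterion combines two standard devices: the
functional attached to a flag of flats, cf.~\cite{SV91}, and the method of
acyclic carriers.

\begin{proposition}
\label{prop:onto}
For a coloured family in an arrangement $\CA$ of rank $r$, the following are
equivalent:
\begin{itemize}
\item[(i)] $\kappa$ is surjective;
\item[(ii)] $\kappa$ is surjective in degree $r$;
\item[(iii)] $c(X) \ge r(X)$ for all $X \in L(\CA)$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly, (i) implies (ii).

Assume (ii) and let $X$ be a flat of rank $k$. Choose a maximal chain
$V = X_0 < \cdots < X_r$ with $X_k = X$. For $H \in \CA$, let $d(H)$ be the
least $j$ with $X_j \subseteq H$. The homomorphism
\[
\psi : \Lambda(\CA) \to \Lambda(\{1, \ldots, r\}), \qquad u_H \mapsto u_{d(H)},
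\]
is surjective and commutes with $\partial$. Let $C$ be a minimal dependent
set and $j$ the largest value of $d$ on $C$. This value is taken at least
twice. For otherwise all members of $C$ but one would contain $X_{j-1}$,
although the form of the exceptional member lies in the span of the forms of
the others. Thus $\psi(u_C) = 0$ and $\psi(\partial u_C) = 0$, so $\psi$
factors through $A(\CA)$. By (ii), there is a partial transversal $S$ of size
$r$ with $\psi(\kappa(u_S)) \ne 0$. This means that $d \circ \varphi$ maps
$S$ bijectively onto $\{1, \ldots, r\}$. The $k$ elements of $S$ with values
at most $k$ lie in distinct blocks and are mapped into $\CA_X$. Hence
$c(X) \ge k$.

Now assume (iii). For a flat $X$, let $T(X)$ be the subcomplex of
$(T, \partial)$ spanned by the $u_S$ with $\varphi(S) \subseteq \CA_X$. It is
the tensor product of the $c(X)$ complexes $\BBK^\tau \to \BBK$, placed in
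degrees $1$ and $0$, where $\tau$ runs through the non-empty sets
$\sigma_i \cap \varphi^{-1}(\CA_X)$. In each factor the differential is
surjective. So, by the K\"unneth formula, $T(X)$ is exact in all degrees
other than $c(X)$, and in particular in all degrees less than $r(X)$.

For every independent set $I = \{H_1 < \cdots < H_k\} \subseteq \CA$, with
intersection $X_I$, we construct $t_I \in T(X_I)_k$ such that
\[
\partial t_I = \sum_{j=1}^k (-1)^{j-1} t_{I \setminus \{H_j\}}
\qquad \text{and} \qquad \kappa(t_I) = a_I .
\]
Since the $a_I$ span $A(\CA)$, this gives (i). Put $t_\varnothing = 1$. Let
$k \ge 1$ and suppose that the construction has been carried out for smaller
sets. Then $z = \sum_j (-1)^{j-1} t_{I \setminus \{H_j\}}$ belongs to
$T(X_I)_{k-1}$, and $\partial z = 0$, because the terms of $\partial z$
cancel in pairs. As $k - 1 < r(X_I)$, there is $t_I \in T(X_I)_k$ with
$\partial t_I = z$.

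The element $y = \kappa(t_I) - a_I$ satisfies
$\partial y = \kappa(z) - \partial a_I = 0$. It is a linear combination of
products of $k$ generators $a_H$ with $H \in \CA_{X_I}$. Since $\CA_{X_I}$ has
rank $k$, we get $a_{H_1} y = 0$. Therefore
$0 = \partial(a_{H_1} y) = y - a_{H_1} \partial y = y$.
\end{proof}

\begin{lemma}
\label{lem:injective}
Consider a coloured family with $m$ blocks and let $0 \le k < m$. If $\kappa$
is injective in degree $k+1$, then it is injective in degree $k$.
\end{lemma}

\begin{proof}
By hypothesis, $\varphi$ maps every partial transversal of size $k+1$ to
$k+1$ independent hyperplanes. Hence $c(X) \le k$ for every flat $X$ of rank
$k$. Since $k < m$, every partial transversal of size $k$ can be enlarged, so
it is mapped to $k$ independent hyperplanes.

For a $k$-subset $J$ of $\{1, \ldots, m\}$, let $T_J$ be the span of the
$u_S \in T_k$ such that $S$ meets the blocks indexed by $J$. Then
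$T_k = \bigoplus_J T_J$. The space $\kappa(T_J)$ lies in the sum of those
summands $A(\CA)_X$ in \eqref{eq:brieskorn} for which $\CA_X$ meets
$\varphi(\sigma_i)$ for all $i \in J$. Because $c(X) \le k$, no flat $X$
occurs for two different sets $J$. So it is enough to show that $\kappa$ is
injective on each $T_J$.

Choose $p \in \sigma_i$ with $i \notin J$. Multiplication by $u_p$ embeds
$T_J$ in $T_{k+1}$. If $\xi \in T_J$ and $\kappa(\xi) = 0$, then
$\kappa(u_p \xi) = a_{\varphi(p)} \kappa(\xi) = 0$, and so $\xi = 0$.
\end{proof}

We arrive at a numerical counterpart of Theorem \ref{thm:terao}. For related
criteria, which involve the whole characteristic polynomial, see Hallam and
Sagan \cite{HS15}.

\begin{theorem}
\label{thm:criterion}
Let $(\sigma_1, \ldots, \sigma_m; \varphi)$ be a coloured family in $\CA$
with $c(X) \ge r(X)$ for all $X \in L(\CA)$. Then
\[
b_k(\CA) \le e_k(|\sigma_1|, \ldots, |\sigma_m|) \qquad \text{for } 0 \le k \le m,
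\]
and equality for some $k$ forces equality for all smaller $k$. Equality holds
for $k = m$ if and only if $\varphi$ is bijective and
$(\varphi(\sigma_1), \ldots, \varphi(\sigma_m))$ is a nice partition of $\CA$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:onto}, $\kappa$ is surjective. This gives the
inequalities, with equality for $k$ exactly when $\kappa$ is injective in
degree $k$. So the second assertion follows from Lemma \ref{lem:injective}.
If equality holds for $k = m$, then $\kappa$ is bijective, as $T$ vanishes in
degrees above $m$. Bijectivity in degree $1$ means that $\varphi$ is
bijective, and the resulting partition is nice by Theorem \ref{thm:terao}.
The converse is part of that theorem too.
\end{proof}

\subsection{Addition and Deletion over an arbitrary Field}
\label{ssec:adddel}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the coloured family $(\pi_2, \ldots, \pi_s; \R)$ in $\CA''$. Let
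$X \in L(\CA'')$ have rank $k$ in $L(\CA'')$, hence rank $k+1$ in $L(\CA)$.
Then $c(X)$ is the number of blocks among $\pi_2, \ldots, \pi_s$ that meet
$\CA_X$. We claim that $c(X) \ge k$.

If $\pi$ is nice, then $\CA_X$ meets $k+1$ blocks of $\pi$ by
Theorem \ref{thm:terao}, and the claim follows. So let $\pi'$ be nice. Let
$Y \in L(\CA')$ be the intersection of the members of
$\CA_X \setminus \{H_0\}$. Then $\CA'_Y = \CA_X \setminus \{H_0\}$ meets
$r(Y)$ blocks of $\pi'$, and $r(Y) \in \{k, k+1\}$. If $r(Y) = k+1$, we are
done. If $r(Y) = k$, it suffices to show that $\CA'_Y$ does not meet $\pi_1$.
Suppose that $H \in \CA'_Y \cap \pi_1$. As $\R$ is surjective, there is
$H' \in \CA \setminus \pi_1$ with $H' \cap H_0 = H \cap H_0$. Then
$H' \in \CA'_Y$ and $H' \ne H$, so $Y \subseteq H \cap H' = H \cap H_0$. This
gives $Y = X$, contrary to $r(Y) = k$. The claim is proved.

Now Theorem \ref{thm:criterion} yields the assertions about \eqref{eq:ineq}
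and the equivalence of (i) and (iii). Since one of $\pi$ and $\pi'$ is nice,
(ii) and (iii) are equivalent by Theorem \ref{thm:HR}.
\end{proof}

If we start from a nice partition of $\CA$, there is no need to proceed one
hyperplane at a time.

\begin{theorem}
\label{thm:minors}
Let $\pi = (\pi_1, \ldots, \pi_s)$ be a nice partition of $\CA$.
\begin{itemize}
\item[(i)] Let $\CB \subseteq \CA$. Then
$b_k(\CB) \ge e_k(|\pi_1 \cap \CB|, \ldots, |\pi_s \cap \CB|)$ for all $k$.
The partition $\pi_\CB$ is nice if and only if equality holds for
$k = r(\CB)$, and also if and only if $\CB_X$ meets at least $r(X)$ blocks
for every $X \in L(\CB)$.
\item[(ii)] Let $Y \in L(\CA)$ and
$J = \{i \mid \pi_i \cap \CA_Y = \varnothing\}$. Then
$b_{|J|}(\CA^Y) \le \prod_{i \in J} |\pi_i|$. Equality holds if and only if
$H \mapsto H \cap Y$ is a bijection from $\bigcup_{i \in J} \pi_i$ to $\CA^Y$
which carries $(\pi_i)_{i \in J}$ to a nice partition.
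\end{itemize}
\end{theorem}

\begin{proof}
(i). Let $\kappa_\CB$ be the map \eqref{eq:kappa} for $\pi_\CB$. Its
composite with the natural homomorphism $A(\CB) \to A(\CA)$ is a restriction
of the bijection $\kappa$. So $\kappa_\CB$ is injective, which gives the
inequalities. By Theorem \ref{thm:terao}, $\pi_\CB$ is nice if and only if
$\kappa_\CB$ is surjective. Now apply Proposition \ref{prop:onto} to $\CB$.

(ii). The blocks $\pi_i$, $i \in J$, and the map $H \mapsto H \cap Y$ form a
coloured family in $\CA^Y$. For a flat $X \subseteq Y$, the set $\CA_X$ meets
$r(X)$ blocks of $\pi$, among them the $r(Y)$ blocks that meet $\CA_Y$. Thus
$c(X) = r(X) - r(Y)$ is the rank of $X$ in $L(\CA^Y)$, and
Theorem \ref{thm:criterion} applies.
\end{proof}

\subsection{Arrangements over ordered Fields}
\label{ssec:ordered}

Over an ordered field, condition (iii) of Proposition \ref{prop:onto} needs
to be checked only in rank $2$. For $\BBK = \BBR$ this is the dual form of a
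theorem of Shannon \cite{Sha74}, cf.~\cite[\S 1]{DT15}. We include a proof,
modelled on Motzkin's minimal triangle argument for two colours in the plane,
cf.~\cite{BM90}.

\begin{lemma}
\label{lem:shannon}
Let $\BBK$ be ordered and let $\pi$ be a partition of $\CA$ without
monochromatic flats. Then $c(X) \ge r(X)$ for all $X \in L(\CA)$.
\end{lemma}

\begin{proof}
Let $X$ be a counterexample of least rank $k$, and replace $\CA$ by $\CA_X$.
Then $\CA$ has rank $k \ge 2$ and $\pi$ has at most $k-1$ blocks. Choose a
flat $Y$ of rank $k-1$. By minimality, Proposition \ref{prop:onto}(iii) holds
for $\pi_Y$. Since $A(\CA_Y)_{k-1} \ne 0$, it follows that $\CA_Y$ contains an
independent partial transversal of size $k-1$. So $\pi$ has exactly $k-1$
blocks. Adjoining a hyperplane outside $\CA_Y$, we obtain an independent set
of $k$ hyperplanes which meets every block. We call any such set \emph{full}.

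A full set $I$ contains exactly one pair of hyperplanes $H_1, H_2$ from a
common block. A \emph{chamber} of $I$ is one of the $2^k$ subsets of $V$
defined by prescribing a non-zero sign for each $\alpha_H$, $H \in I$. Call
such a chamber \emph{split} if it meets a hyperplane
$H_3 \in \CA_{H_1 \cap H_2}$ which lies outside the block of $H_1$ and $H_2$.
Write $\alpha_j$ for $\alpha_{H_j}$. As $H_1 \cap H_2$ is not monochromatic,
$\CA_{H_1 \cap H_2}$ does contain some $H_3$ outside that block, and
$\alpha_3 = \lambda \alpha_1 + \mu \alpha_2$ with $\lambda \mu \ne 0$. It
meets precisely those chambers of $I$ on which $\lambda \alpha_1$ and
$\mu \alpha_2$ have opposite signs. In particular, split chambers exist.

Among the finitely many split chambers of full sets, choose one, say $C$,
which is minimal under inclusion. Let $I$, $H_1$, $H_2$, $H_3$ be as above.
After rescaling the forms, $C$ is given by $\alpha_H > 0$ for $H \in I$, and
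$\alpha_3 = \alpha_1 - \alpha_2$. The sets
\[
C^+ = \{v \in C \mid \alpha_3(v) > 0\}
\quad \text{and} \quad
C^- = \{v \in C \mid \alpha_3(v) < 0\}
\]
are properly contained in $C$. They are chambers of the full sets
$(I \setminus \{H_1\}) \cup \{H_3\}$ and $(I \setminus \{H_2\}) \cup \{H_3\}$,
respectively. In both of these, the pair from a common block is $H_3, H_4$,
where $H_4 \in I \setminus \{H_1, H_2\}$ is the member of $I$ in the block of
$H_3$. The form $\alpha_4$ is positive on $C^+$ and on $C^-$, whereas
$\alpha_3$ has opposite signs on them. By the sign criterion above, one of
$C^+$ and $C^-$ is split. This contradicts the choice of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
(i). The conditions are necessary by Theorem \ref{thm:terao}. They are
sufficient by Lemma \ref{lem:shannon} and Theorem \ref{thm:criterion}.

(ii). Again the condition is necessary. If $\pi_\CB$ has no monochromatic
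flat, then it is nice by Lemma \ref{lem:shannon}, applied to $\CB$, and
Theorem \ref{thm:minors}(i).

For the last assertion, recall that $\R$ is surjective, so that
$|\CA''| = |\CA| - |\pi_1|$ holds if and only if $\R$ is injective. If $\pi'$
is nice, then $\R$ is injective by Theorem \ref{thm:HR}. If $\pi'$ is not
nice, then it has a monochromatic flat $X$, say $\CA'_X \subseteq \pi_i$.
Since $\CA_X$ meets two blocks, we have $H_0 \in \CA_X$ and $i \ne 1$. Thus
$\R$ sends all members of $\CA'_X$ to $X$, and there are at least two of them.

(iii). Here $r(\CA'') = s-1$ and
$\Poin(\CA'',t) = \prod_{i \ge 2} (1 + |\pi_i| t)$. So the conditions are
necessary by Theorem \ref{thm:terao}. Conversely, if $\Poin(\CA'',t)$ divides
$\Poin(\CA,t)$, then the quotient is linear, and it equals $1 + |\pi_1| t$
because $|\CA| - |\CA''| = |\pi_1|$. Hence $b_s(\CA) = |\pi_1| \cdots |\pi_s|$.
If there is no monochromatic flat, then $\pi$ is nice by (i), and $\pi'$ is
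nice by Theorem \ref{thm:HR}.

(iv). Let $\pi$ be nice. Let $\tilde \alpha_H$ be the image in
$U = \BBK^\CA / F_2(\CA)$ of the basis vector indexed by $H$. The induced map
$U \to V^*$ sends $\tilde \alpha_H$ to $\alpha_H$. So the $\tilde \alpha_H$
are non-zero and pairwise non-proportional, and they define an arrangement
$\tilde \CA$ in $U^*$ of rank $\dim U$. We transport $\pi$ to $\tilde \CA$. By
construction, three dependent hyperplanes of $\CA$ correspond to three
dependent hyperplanes of $\tilde \CA$. Hence the transported partition has no
monochromatic flat. Lemma \ref{lem:shannon} gives
\[
|\CA| - \dim F_2(\CA) = \dim U \le s = r(\CA) = |\CA| - \dim F(\CA),
\]
and so $F_2(\CA) = F(\CA)$.
\end{proof}

\subsection{Nice and free Arrangements}
\label{ssec:free}

The first step in case (a) below follows the idea of the proof of
\cite[Prop.~3.4]{MMR24}, with freeness taking over the role of formality.

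\begin{proof}[Proof of Theorem \ref{thm:free}]
(a). Let $X \in L(\CA')$. We claim that $\pi_1 \cap \CA_X \ne \{H_0\}$.
Otherwise, the injectivity of $\R$ gives $|\CA''_X| = |\CA_X| - 1$. As $\CA_X$
is free, Theorem \ref{thm:quoted}(iii) and \eqref{eq:factorization} show that
$\Poin(\CA_X,t) = (1+t) \Poin(\CA''_X,t)$. By \eqref{eq:delres},
$\Poin(\CA'_X,t) = \Poin(\CA''_X,t)$. This is absurd, for the left side has
degree $r(X)$ and the right side has degree $r(X) - 1$.

Consequently, $\CA'_X$ meets the same $r(X)$ blocks as $\CA_X$. So $\pi'$ is
nice by Theorem \ref{thm:minors}(i), and $\pi''$ is nice by
Theorem \ref{thm:HR}.

For $X \in L(\CA'')$, the map $\R$ identifies the blocks of $\pi_X$ other
than $\pi_1 \cap \CA_X$ with the blocks of $\pi''_X$. Both partitions are
nice, so $\Poin(\CA''_X,t)$ divides $\Poin(\CA_X,t)$. Thus $\CA'$ is free by
Theorem \ref{thm:quoted}(v). By Theorem \ref{thm:terao} and
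\eqref{eq:factorization},
\begin{equation}
\label{eq:exps}
\exp \CA = \{|\pi_1|, \ldots, |\pi_s|, 0^{\ell-s}\}, \qquad
\exp \CA' = \{|\pi_1| - 1, |\pi_2|, \ldots, |\pi_s|, 0^{\ell-s}\}.
\end{equation}
Hence $\CA''$ is free by Theorem \ref{thm:quoted}(i).

In the remaining cases it is now enough to prove statement (i).

(b). If $s = 1$, then $\CA''$ is empty, so $\CA = \{H_0\}$ and (i) holds. Let
$s \ge 2$. The exponents of $\CA'$ are as in \eqref{eq:exps}, and the largest
of them is $d = |\pi_1| - 1 = |\CA'| - |\CA''|$. We argue as in the multiple
addition theorem of \cite{ABCHT16}. Let $\theta_1, \ldots, \theta_\ell$ be a
homogeneous basis of $D(\CA')$. By Theorem \ref{thm:quoted}(ii),
$\theta_j(\alpha_0) \equiv c_j B$ modulo $\alpha_0$ with $c_j \in \BBK$, where
$c_j = 0$ unless $\theta_j$ has degree $d$. If all $c_j$ vanished, then
$D(\CA) = D(\CA')$ would be free with exponents of sum $|\CA| - 1$, contrary
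to \eqref{eq:factorization}. So we may assume that $c_1 = 1$. The derivations
$\alpha_0 \theta_1$ and $\theta_j - c_j \theta_1$, $j \ge 2$, belong to
$D(\CA)$, and they form a basis by Saito's criterion \cite[Thm.~4.19]{OT92}.
Thus $\CA$ is free, with exponents as in \eqref{eq:exps}. Now
\eqref{eq:delres} gives $\Poin(\CA'',t) = \prod_{i \ge 2}(1 + |\pi_i| t)$, and
$\pi$ is nice by Theorem \ref{thm:main}.

(c). For a flat $X$ of rank $2$, the partition $\pi_X$ has two blocks, one of
size one. So $X$ is not monochromatic, and $|\CA_X| - 1$ is the number of
pairs in $\CA_X$ from different blocks. Summing over $X$, we obtain
\[
b_2(\CA) = e_2(|\pi_1|, \ldots, |\pi_s|) = b_2(\CA'') + |\CA''| \, |\pi_1| .
\]
By Theorem \ref{thm:quoted}(iv), $\CA$ is free and its non-zero exponents are
$|\pi_1|, \ldots, |\pi_s|$. Hence $b_s(\CA) = |\pi_1| \cdots |\pi_s|$, and
$\pi$ is nice by Theorem \ref{thm:ordered}(i).
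\end{proof}

\subsection{Examples and Counterexamples}
\label{ssec:examples}

Our first example, a realization of the whirl matroid, proves
Theorem \ref{thm:sharp}(i).

\begin{example}
\label{ex:whirl}
Fix $\lambda \in \BBK \setminus \{0,1\}$. For $s \ge 2$, let
$x_1, \ldots, x_s$ be coordinates on $\BBK^s$ and put $x_{s+1} = \lambda x_1$.
Let $\CW_s$ be the arrangement of $2s$ hyperplanes with blocks
\[
\pi_i = \{\ker x_i, \ \ker(x_i - x_{i+1})\}, \qquad 1 \le i \le s.
\]
Now let $s \ge 3$, $\CA = \CW_s$ and $H_0 = \ker(x_1 - x_2)$. List the blocks
of $\pi'$ in the order $\{\ker x_1\}, \pi_s, \pi_{s-1}, \ldots, \pi_2$. Each
block after the first involves one new variable, and its two members
intersect inside an earlier hyperplane. So $\pi'$ comes from a maximal modular
chain, and it is nice by \cite[Ex.~2.4]{Ter92}.

Setting $x_1 = x_2$, we see that $\CA'' \cong \CW_{s-1}$ and that $\R$ is
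bijective. We have $\Poin(\CW_2,t) = 1 + 4t + 3t^2$, and by \eqref{eq:delres},
\[
\Poin(\CW_s,t) = (1+t)(1+2t)^{s-1} + t \, \Poin(\CW_{s-1},t).
\]
Induction gives $\Poin(\CW_s,t) = (1+2t)^s - t^s$, and therefore
\[
\Poin(\CA'',t) = \prod_{i=2}^s (1 + |\pi_i| t) - t^{s-1}.
\]
Thus \eqref{eq:ineq} is an equality for all $k \le s-2$. Neither $\pi$ nor
$\pi''$ is nice, since all their blocks have two elements.
\end{example}

The next example proves Theorem \ref{thm:sharp}(ii). It consists of two
members of the classical partition of the projective plane over $\BBF_{q^2}$
into Baer subplanes, together with one point in general position.

\begin{example}
\label{ex:baer}
Consider the subfields $F = \BBF_q$, $E = \BBF_{q^2}$ and $N = \BBF_{q^3}$ of
$W = \BBF_{q^6}$. Every $F$-basis of $N$ is an $E$-basis of $W$. The subgroup
$N^\times E^\times$ of $W^\times$ has order $(q^3-1)(q+1) < q^6 - 1$, so we can
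choose $\gamma \in W^\times$ outside it. Then
\[
P_2 = \{E u \mid u \in N^\times\}
\quad \text{and} \quad
P_3 = \{E \gamma u \mid u \in N^\times\}
\]
are disjoint sets of one-dimensional $E$-subspaces of $W$, each of size
$n = q^2 + q + 1$.

\emph{Claim. Every two-dimensional $E$-subspace $U$ of $W$ contains exactly
one member of $P_2$ or exactly one member of $P_3$.}

Since $\dim_F U + \dim_F N = 7 > \dim_F W$, the space $U$ meets both $N$ and
$\gamma N$ non-trivially. So it contains at least one member of each set.
Suppose that it contains at least two of each. Then $U \cap N$ and
$\gamma^{-1} U \cap N$ are two-dimensional $F$-subspaces of $N$, with $E$-spans
$U$ and $\gamma^{-1} U$. Each two-dimensional $F$-subspace of $N$ is the kernel
of $u \mapsto \operatorname{Tr}_{N/F}(cu)$ for some $c \in N^\times$, so
$N^\times$ permutes these subspaces transitively. Hence $U = \nu \gamma^{-1} U$
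for some $\nu \in N^\times$, and $U$ is a vector space over the field
$E(\nu \gamma^{-1})$. As $\nu \gamma^{-1} \notin E$ and $[W : E] = 3$, this
field is $W$. That is impossible, and the claim follows.

Let $\BBK$ be an extension of $E$ of degree at least $3$, and identify $V^*$
with the three-dimensional space $W \otimes_E \BBK$. For $i = 2, 3$, let
$\pi_i$ be the set of hyperplanes defined by the members of $P_i$. Choose an
$E$-basis $w_1, w_2, w_3$ of $W$ and elements
$\vartheta_1, \vartheta_2, \vartheta_3$ of $\BBK$ which are linearly
independent over $E$. Put
\[
\alpha_0 = \sum_{j=1}^3 w_j \otimes \vartheta_j, \qquad
H_0 = \ker \alpha_0, \qquad \pi_1 = \{H_0\}, \qquad
\CA = \pi_1 \cup \pi_2 \cup \pi_3 .
\]
If $f : W \to E$ is a non-zero $E$-linear map, then
$\sum_j f(w_j) \vartheta_j \ne 0$. Therefore $\alpha_0 \notin U \otimes_E \BBK$
for every two-dimensional $E$-subspace $U$ of $W$. Consequently,
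\begin{equation}
\label{eq:generic}
\text{$H_0$ does not belong to any dependent set of three hyperplanes of $\CA$.}
\end{equation}

By \eqref{eq:generic}, the partition $\pi = (\pi_1, \pi_2, \pi_3)$ is
independent. Let $X \ne V$ be a flat. If $X \subseteq H_0$, then $\{H_0\}$ is
a block of $\pi_X$. Otherwise $X$ has rank $1$ or $2$, and $\pi_X$ has a block
of size one, trivially in the first case and by the claim in the second. So
$\pi$ is nice.

Again by \eqref{eq:generic}, $\R$ is a bijection from
$\CA \setminus \pi_1 = \CA'$ to $\CA''$. However, each of $\pi'$ and $\pi''$
consists of two blocks of size $n > 1$, so neither is nice. In terms of
Theorem \ref{thm:main}, we have $b_1(\CA'') = 2n$ but
$b_2(\CA'') = 2n - 1 < n^2$.

Finally, $\CA'$ has rank $3$, so some element of $F(\CA)$ has a non-zero
coordinate at $H_0$. By \eqref{eq:generic}, no element of $F_2(\CA)$ does.
Thus $\CA$ is not formal.

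For $q = 2$ we obtain $15$ planes over $\BBF_{64}$. Of the flats of rank $2$,
there are $14$ which lie in four planes and $21$ which lie in two. This gives
$b_2(\CA) = 63$, in accordance with $\Poin(\CA,t) = (1+t)(1+7t)^2$.
\end{example}

\begin{remark}
\label{rem:gap}
The proof of \cite[Thm.~1.1]{MMR24} rests on \cite[Lem.~3.1, Cor.~3.2]{MMR24},
according to which some transversal of a nice partition has line closure
$\CA$. In Example \ref{ex:baer}, the line closure of a transversal
$\{H_0, H, H'\}$ is only $\{H_0\} \cup \CA_{H \cap H'}$.

The gap lies in the downward induction in the proof of that lemma. In the
notation used there, the step $j = q-1$ requires the hyperplane
$\mathrm{H}_q = \mathrm{H}_p$ to lie in the line closure of the transversal
$\mathrm{S}_q$. But this hyperplane may have been removed from the transversal
at a step $k \le q-1$, and the induction hypothesis does not cover such $k$.
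\end{remark}

Our last example shows that Betti numbers alone do not control addition or
division.

\begin{example}
\label{ex:braid}
Let $\CA$ be the braid arrangement in $\BBK^4$, and write $ij$ for
$\ker(x_i - x_j)$. Let $H_0 = 12$. Then $\CA''$ consists of three hyperplanes,
and $\Poin(\CA'',t) = (1+t)(1+2t)$ divides
$\Poin(\CA,t) = (1+t)(1+2t)(1+3t)$.

For $\pi = (\{12, 14, 34\}, \{13\}, \{23, 24\})$, the partition $\pi'$ comes
from a maximal modular chain, so it is nice, and
$b_2(\CA'') = |\pi_2| \, |\pi_3|$. Yet $12 \cap 34$ is a monochromatic flat of
$\pi$. So the surjectivity of $\R$ cannot be dropped from
Theorem \ref{thm:main}.

For $\pi = (\{12, 14, 23\}, \{13\}, \{24, 34\})$, the map $\R$ is bijective and
$\pi''$ is nice, but $14 \cap 23$ is a monochromatic flat. So the condition on
such flats cannot be dropped from parts (i) and (iii) of
Theorem \ref{thm:ordered}.
\end{example}

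We end with the two questions that our results leave open.

\begin{remark}
\label{rem:complex}
(i). We do not know whether parts (ii) and (iv) of Theorem \ref{thm:ordered}
hold over $\BBC$. Suppose that one of them fails over a field $\BBK$. Their
proofs then provide an arrangement $\CC$ over $\BBK$, namely $\CB$ or
$\tilde \CA$, with an independent partition that has no monochromatic flat,
and a flat $X$ with $c(X) < r(X)$. Take $X$ of least rank $k$; then $k \ge 3$.
By minimality and independence, $c(Z) = r(Z)$ for all $Z < X$, and
$c(X) = k-1$.

Fix $Y < X$ of rank $k-3$. Exactly two blocks meet $\CC_X$ but not $\CC_Y$.
Each hyperplane of the rank $3$ arrangement $(\CC_X)^Y$ is contained in
members of exactly one of these two blocks, and we colour it accordingly.
Each rank $2$ flat of $(\CC_X)^Y$ is contained in members of both blocks, and
hence in hyperplanes of both colours. Dually, we have found a finite,
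non-collinear, two-coloured set of points in the projective plane over $\BBK$
with no monochromatic connecting line. Whether such a set exists over $\BBC$
is a problem posed by Pretorius and Swanepoel \cite[Problem~1]{PS03}.
Moreover, by Theorem \ref{thm:free}(a), a complex counterexample to the
deletion of a single hyperplane would be a nice complex arrangement which is
not free.

(ii). Let $\pi$ be nice. By Example \ref{ex:baer}, equality in \eqref{eq:ineq}
for $k = 1$ does not in general imply that $\pi'$ is nice, while by
Theorem \ref{thm:main} equality for $k = s-1$ does. This settles the matter in
rank $3$. In higher rank we do not know whether equality for $k = 2$ is
enough. For addition the corresponding question has a negative answer, by
Example \ref{ex:whirl}.
\end{remark}

\end{document}
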